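\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[Finite generation and partitions of unity]{Finite generation of higher rank quasi-monomial valuations via a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
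\DeclareMathOperator{\dv}{div}
\renewcommand{\subset}{\subseteq}

\begin{document}

\begin{abstract}
We give a short proof of Z.~Chen's theorem that quasi-monomial valuations on lc models of Fano type have finitely generated graded algebras. The theorem extends the higher rank finite generation results of Liu--Xu--Zhuang and Xu--Zhuang in K-stability, and we prove it in its full generality. The main step is to show that a section vanishing on an intersection of boundary divisors is a sum of sections that each vanish on one of them. We deduce this from the vanishing of an $H^1$ on a log resolution, as in the Koll\'ar--Shokurov connectedness theorem. It follows directly that the graded algebra is a quotient of a multi-section ring. The flatness of the extended Rees algebra is not used, and comes out as a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several canonical degenerations in K-stability are constructed by minimizing a functional on a space of valuations. The minimizer $v$ filters a section ring $R$, and the degeneration is defined by the associated graded algebra $\gr_v(R)$. One therefore has to know that $\gr_v(R)$ is finitely generated. For minimizers of the $\delta$-invariant of a log Fano pair with $\delta \leq 1$, this is a theorem of Liu, Xu and Zhuang \cite{LXZ}, which completed the proof that K-moduli spaces are proper.

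The analogous statement for the minimizer of the normalized volume of a klt singularity is due to Xu and Zhuang \cite{XZ}, and germs of log Fano fibrations are treated in \cite{HMQWZ}. We refer to \cite{Qi} and \cite{XZ_problems} for recent surveys.

\subsection{The finite generation problem}
The proofs in \cite{LXZ} and \cite{XZ} have two parts. One first shows that the minimizer is special, which amounts to being monomial on a suitable model of Fano type. One then shows that special valuations have finitely generated graded algebras. For the second part, \cite{LXZ} uses boundedness of Fano varieties, and \cite{XZ} controls the singularities of the multi-step degeneration introduced in \cite{Xu}. Chen \cite{Chen} found a more algebraic argument, which is the simplest earlier proof known to us, and which works in the following general setting.

\begin{itemize}
\item[$(*)$] $A$ is an algebra essentially of finite type over a field $\Bbbk$ of characteristic $0$. The pair $(Y, D)$ is lc and proper over $S = \Spec(A)$, and $H \coloneqq -(K_Y + D)$ is ample over $S$. The divisor $E \coloneqq \lfloor D \rfloor$ contains all lc centers of $(Y, D)$, and $E = E_1 + \cdots + E_r$ for reduced divisors $E_i$ that are $\bQ$-Cartier at the lc centers. We put $Z = E_1 \cap \cdots \cap E_r$.
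\end{itemize}
Here lc centers are regarded as points of the scheme $Y$, and the generic point of $Y$ is not one of them. The multi-section ring of $\bZ$-divisors $L_1, \ldots, L_s$ is denoted by
\[
R(L_1, \ldots, L_s) = \bigoplus_{n \in \bN^s} H^0(Y, \sO_Y(n_1L_1 + \cdots + n_sL_s)).
\]
The purpose of this paper is to give a simpler proof of Chen's main result \cite[Thm.\ 1.1]{Chen}.

\begin{thm}[Theorem \ref{thm_fg}] \label{intro_fg}
Assume $(*)$, and that $Z$ is irreducible with generic point $\zeta$. Let $L_1, \ldots, L_s$ be $\bQ$-Cartier $\bZ$-divisors on $Y$, let $R = R(L_1, \ldots, L_s)$, and let $v \in \mathrm{QM}^{\circ}_{\zeta}(Y, E)$ (see Definition \ref{def_qm}). Then $\gr_v(R)$ is a quotient of $R(L_1, \ldots, L_s, -E_1, \ldots, -E_r)$, and it is of finite type over $A$.
\end{thm}

\begin{rem}
(1) The proof in \cite{Chen} goes through the flatness of an extended Rees algebra. For each graded piece it runs a minimal model program (MMP), and it studies a Koszul complex on the resulting model, using the Cohen--Macaulay property of divisorial sheaves and spectral sequences. A further argument, with valuative ideals and an auxiliary ample divisor, identifies the central fiber with $\gr_v(R)$. None of these steps is needed here.

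(2) Besides resolution of singularities, we use two theorems, both of which are also used in \cite{Chen}. One is Kawamata--Viehweg vanishing, for $H^1$ of a line bundle on a regular scheme. The other is the finite generation of multi-section rings on varieties of Fano type \cite{BCHM}, which we apply once, at the end. Some input of the second kind is necessary, since for $A = \Bbbk$ the theorem implies that $R$ is finitely generated.
\end{rem}

\subsection{Division by the boundary}
Locally at $\zeta$, one computes $v$ by expanding a function in the equations of the $E_i$. The next statement says that the first step of this expansion can be carried out with global sections. Iterating it gives Theorem \ref{intro_fg}.

\begin{thm}[Theorem \ref{thm_division}] \label{intro_division}
Assume $(*)$, and let $L$ be a $\bZ$-divisor that is $\bQ$-Cartier at the lc centers. Then every section of $\sO_Y(L)$ whose divisor contains $Z$ lies in $\sum_{i=1}^r H^0(Y, \sO_Y(L - E_i))$.
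\end{thm}

\begin{proof}[Sketch of the proof for $r = 2$]
Let $f$ be such a section and $G$ its divisor, and suppose that $G$ is $\bQ$-Cartier. For small $\epsilon > 0$, the divisor $-(K_Y + D - \epsilon G)$ is still ample. Since $G$ contains $E_1 \cap E_2$, the non-klt locus of $(Y, D - \epsilon G)$ on a log resolution is the disjoint union of a part over $E_1$ and a part over $E_2$. The connectedness theorem does not apply, because $D - \epsilon G$ need not be effective. Its proof does apply, and produces a rational function $h$, with poles bounded by $G$, that equals $0$ on the first part and $1$ on the second. The required decomposition is $f = fh + f(1-h)$.
\end{proof}

The divisor $L$ enters this argument only through the small perturbation $\epsilon G$. This is why we need no positivity of $L$, and hence no $L$-MMP.

For $\bQ$-Cartier $L$, the statement of Theorem \ref{intro_division} is contained in \cite[Lem.\ 3.3(2)]{Chen}. Our contribution is the direct proof, and the observation that this statement alone makes $\gr_v(R)$ a quotient of a multi-section ring. The idea of comparing $\gr_v(R)$ with the multigraded algebra defined by the $E_i$ is due to Xu \cite{Xu}. Our use of vanishing is modeled on the Koll\'ar--Shokurov connectedness theorem \cite[Thm.\ 5.48]{KM}, and on the perturbation by which Kawamata applies it to intersections of lc centers \cite[Prop.\ 1.5]{Kawamata}. Division theorems of Skoda type were derived from vanishing theorems in \cite{EL}, and their use for finite generation goes back to Siu \cite{Siu}; see also \cite{Kim}.

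\subsection{The extended Rees algebra}
The same method recovers Chen's results on the extended Rees algebra \cite[Thms.\ 1.3 and 3.7]{Chen}. For $n \in \bZ^s$ and $m \in \bZ^r$, we write
\[
m \cdot E = \sum_{i} m_iE_i, \qquad L(n, m) = \sum_{j} n_jL_j - m \cdot E, \qquad m^+ = (\max(m_i, 0))_i.
\]
The extended Rees algebra of $R$ is
\[
\mathcal{R} = \bigoplus_{n \in \bN^s,\, m \in \bZ^r} H^0(Y, \sO_Y(L(n, m^+)))\, t^{-m} \subset R[t_1^{\pm 1}, \ldots, t_r^{\pm 1}].
\]

\begin{cor}[Corollary \ref{cor_rees}]
Assume $(*)$, and let $L_1, \ldots, L_s$ be $\bQ$-Cartier $\bZ$-divisors. Then $\mathcal{R}$ is of finite type over $A$ and flat over $\Bbbk[t_1, \ldots, t_r]$. The ring $\overline{\mathcal{R}} = \mathcal{R}/(t_1, \ldots, t_r)\mathcal{R}$ embeds in $K(Z)[\bN^s \times \bN^r]$, where $K(Z)$ is the total ring of fractions of $Z$. In the situation of Theorem \ref{intro_fg}, there is a canonical isomorphism $\gr_v(R) \simeq \overline{\mathcal{R}}$.
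\end{cor}

\section{Preliminaries}

\subsection{Birational geometry}
Throughout, $\Bbbk$, $A$ and $S$ are as in $(*)$, and $Y$ is normal and integral. Positivity of divisors is always relative to $S$, and bigness is tested on the generic fiber over the image in $S$. Our terminology for pairs is that of \cite{KM}.

An \emph{lc center} of an lc pair $(Y, D)$ is the center $c \in Y$ of a prime divisor over $Y$ with log discrepancy $0$. Let $\pi \colon W \to Y$ be a log resolution, write $K_W + D_W = \pi^*(K_Y + D)$, and let $D_W^{=1}$ be the sum of the components of $D_W$ with coefficient $1$. Then the lc centers are the images of the generic points of the strata of $D_W^{=1}$. In particular there are finitely many.

\begin{defn}
For a $\bZ$-divisor $L$ on $Y$, we regard $H^0(L) \coloneqq H^0(Y, \sO_Y(L))$ as an $A$-submodule of the function field $K(Y)$. The divisor of a nonzero $f \in H^0(L)$ is $\dv_L(f) = \dv(f) + L \geq 0$. We say that $f \in H^0(L)$ \emph{vanishes} at $y \in Y$ if $f = 0$ or $y \in \Supp(\dv_L(f))$.
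\end{defn}

If $L$ is Cartier at $y$, this is the usual notion. Otherwise all sections vanish at $y$. In both cases, the sections vanishing at $y$ form a submodule.

We will use the following two standard theorems.

\begin{thm}[Kawamata--Viehweg vanishing, {\cite[Thm.\ 1-2-3]{KMM}}] \label{thm_kv}
Let $W$ be a regular integral scheme, projective over $S$. Let $\Theta$ be a $\bQ$-divisor on $W$ with snc support, not necessarily effective, such that $-(K_W + \Theta)$ is semi-ample and big. Then $H^1(W, \sO_W(-\lfloor \Theta \rfloor)) = 0$.
\end{thm}

\begin{thm}[{\cite[Cors.\ 1.1.9 and 1.4.3]{BCHM}}] \label{thm_bchm}
Let $(Y, \Gamma)$ be a klt pair, projective over $S$, with $-(K_Y + \Gamma)$ ample. Then $R(M_1, \ldots, M_p)$ is of finite type over $A$ for all $\bZ$-divisors $M_1, \ldots, M_p$ on $Y$.
\end{thm}

We recall how the second statement is read off from \cite{BCHM}. A small $\bQ$-factorialization does not change the ring, and it preserves the hypothesis after a perturbation of $\Gamma$. For $q \gg 0$, the divisors $\frac{1}{q}M_j - (K_Y + \Gamma)$ are then ample. So the finite generation of adjoint rings \cite[Cor.\ 1.1.9]{BCHM} applies to a Veronese subring, over which the whole ring is finite.

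The references treat varieties over an algebraically closed field, or over $\mathbb{C}$. The versions above follow as usual: the hypotheses spread out over a base of finite type over a finitely generated field, and the conclusions are preserved by localization and are insensitive to extension of the ground field.

\subsection{Valuations}
In this subsection we assume $(*)$, and that $Z$ is irreducible with generic point $\zeta$. The notation $\mathrm{QM}^{\circ}_{\zeta}(Y, E)$ presupposes that $(Y, E)$ is \emph{simple-toroidal} at $\zeta$, that is, a finite abelian quotient of an snc pair as in \cite[Def.\ 2.10]{Chen}. (This is automatic, by \cite[Prop.\ 34]{dFKX}.) Thus the $E_i$ are $\bQ$-Cartier at $\zeta$, and there is a subgroup $\Lambda \subset \bZ^r$ of finite index with
\[
\widehat{\sO}_{Y, \zeta} \simeq \kappa(\zeta)[[x^u : u \in \Lambda \cap \bN^r]] \subset \kappa(\zeta)[[x_1, \ldots, x_r]],
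\]
where $x^u$ is an equation of $u \cdot E$ for every $u \in \Lambda$.

\begin{defn} \label{def_qm}
For $\alpha \in \bR_{>0}^r$, let $v_{\alpha}$ be the restriction to $K(Y)$ of the monomial valuation
\[
\sum_u c_ux^u \mapsto \min\{\langle \alpha, u \rangle : c_u \neq 0\}.
\]
It is centered at $\zeta$, and $v_{\alpha}(E_i) = \alpha_i$. The set of these valuations is $\mathrm{QM}^{\circ}_{\zeta}(Y, E)$.

Let $v = v_{\alpha}$, and let $L$ be a $\bZ$-divisor that is $\bQ$-Cartier at $\zeta$. For $f \in H^0(L)$, put $v_L(f) = v(f) + v(L)$. This equals $v(\dv_L(f))$ if $f \neq 0$. Hence $v_L(f) \geq 0$, with strict inequality exactly when $f$ vanishes at $\zeta$. Put $\mathcal{F}_v^{\lambda}H^0(L) = \{f : v_L(f) \geq \lambda\}$, and define $\mathcal{F}_v^{>\lambda}$ similarly. For $R = \bigoplus_n R_n$ as in Theorem \ref{intro_fg},
\[
\gr_v(R) = \bigoplus_{n \in \bN^s} \bigoplus_{\lambda \geq 0} \mathcal{F}_v^{\lambda}R_n / \mathcal{F}_v^{>\lambda}R_n.
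\]
\end{defn}

The only property of $v$ that we need is that distinct monomials do not cancel.

\begin{lem} \label{lem_monomial}
Let $v = v_{\alpha}$ and $L$ be as above, and let $\lambda \geq 0$. Suppose that $f_m \in H^0(L - m \cdot E)$ is given for each $m \in \bN^r$ with $\langle \alpha, m \rangle = \lambda$. Then $v_L(\sum_m f_m) \geq \lambda$. The inequality is strict if and only if every $f_m$ vanishes at $\zeta$ as a section of $L - m \cdot E$.
\end{lem}

\begin{proof}
We have $v_L(f_m) = \lambda + v_{L - m \cdot E}(f_m)$. This is greater than $\lambda$ if $f_m$ vanishes at $\zeta$, and equal to $\lambda$ otherwise. Let $T$ be the set of indices of the second kind. It remains to show that $v_L(\sum_{m \in T} f_m) = \lambda$ if $T$ is nonempty.

Fix $m' \in T$. For $m \in T$, the function $f_m/f_{m'}$ has divisor $(m - m') \cdot E$ near $\zeta$. Write it as $w_mx^{m - m'}$. If $k\bZ^r \subset \Lambda$ with $k > 0$, then $w_m^k$ is a unit of $\kappa(\zeta)[[x_1, \ldots, x_r]]$, and therefore so is $w_m$. The part of $\sum_{m \in T} w_mx^m$ of lowest weight is $\sum_{m \in T} w_m(0)x^m \neq 0$, which has weight $\lambda$. Hence $v(\sum_{m \in T} f_m/f_{m'}) = 0$, and $v_L(\sum_{m \in T} f_m) = v_L(f_{m'}) = \lambda$.
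\end{proof}

\section{Main theorems}

We assume $(*)$ throughout this section.

\subsection{A partition of unity}
For a $\bZ$-divisor $L$ and a closed subset $V \subsetneq Y$, put
\[
I_V(L) = \{ f \in H^0(L) : f \text{ vanishes at every lc center of } (Y, D) \text{ that lies in } V \}.
\]
Since $E_i$ is reduced and its generic points are lc centers, we have $I_{E_i}(L) = H^0(L - E_i)$.

\begin{lem} \label{lem_key}
Let $L$ be a $\bZ$-divisor that is $\bQ$-Cartier at the lc centers, and let $V_1, V_2 \subsetneq Y$ be closed subsets. Then
\[
I_{V_1 \cap V_2}(L) = I_{V_1}(L) + I_{V_2}(L).
\]
\end{lem}

\begin{proof}
The right side is clearly contained in the left. Let $0 \neq f \in I_{V_1 \cap V_2}(L)$, and put $G = \dv_L(f)$. We will find rational functions with $h_1 + h_2 = 1$ and $fh_i \in I_{V_i}(L)$.

\emph{Step 1: a log resolution.}
Choose $k > 0$ such that $kG$ and $kE$ are Cartier on an open set $U$ containing all lc centers. Take a projective log resolution $\pi \colon W \to Y$, with $K_W + D_W = \pi^*(K_Y + D)$, on which the following fractional ideals become invertible:
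\[
\sO_Y(kG) \cdot \sO_W = \sO_W(G'), \qquad \mathscr{I}_{V_1 \cup V_2} \cdot \sO_W = \sO_W(-V'), \qquad \sO_Y(kE) \cdot \sO_W = \sO_W(E').
\]
We may assume that $D_W$, $G'$, $V'$ and $E'$ are supported on one snc divisor $\Sigma$, and that every lc center is the center of a component of $D_W^{=1}$. The divisors $G'$, $V'$ and $E'$ are effective. We have $\pi_*G' = kG$ and $\pi_*E' = kE$, and over $U$ we have $G' = \pi^*(kG)$ and $E' = \pi^*(kE)$. Each of the three invertible sheaves above is a quotient of the pullback of a coherent sheaf on $Y$. So it becomes globally generated after twisting by $a\pi^*H$, for $a$ large and divisible.

\emph{Step 2: a perturbation.}
For a rational number $0 < \epsilon \ll 1$, put
\[
\Theta = D_W - \epsilon G' + \epsilon^2V' - \epsilon^3E'.
\]
By Step 1, $-(K_W + \Theta) = \pi^*H + \epsilon G' - \epsilon^2V' + \epsilon^3E'$ is the sum of $(1 - a(\epsilon + \epsilon^2 + \epsilon^3))\pi^*H$ and a semi-ample divisor. It is therefore semi-ample and big. Write $\lfloor \Theta \rfloor = B - N$, where $B$ and $N$ are effective with no common component. Theorem \ref{thm_kv} gives
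\begin{equation} \label{eq_vanishing}
H^1(W, \sO_W(N - B)) = 0.
\end{equation}

We now describe $B$ and $N$. A prime divisor with coefficient less than $1$ in $D_W$ has coefficient less than $1$ in $\Theta$. A component $F$ of $D_W^{=1}$ has coefficient close to $1$ in $\Theta$. It occurs in $E'$, since its center lies in $U \cap \Supp(E)$. Hence its coefficient in $\Theta$ is at least $1$ exactly when $F$ occurs in $V'$ and not in $G'$. Finally, $\pi_*\Theta \geq D - \epsilon kG - \epsilon^3kE \geq -G$. We conclude:
\begin{enumerate}[label=(\alph*), nosep]
\item $B$ is the sum of the components of $D_W^{=1}$ with center in $(V_1 \cup V_2) \smallsetminus \Supp(G)$;
\item $N$ contains no component of $D_W^{=1}$, and $\pi_*N \leq G$.
\end{enumerate}

\emph{Step 3: $B$ splits into two disjoint parts.}
Let $B_i$ be the sum of the components of $B$ with center in $V_i$. Suppose that a component $F_1$ of $B_1$ meets a component $F_2$ of $B_2$, where we allow $F_1 = F_2$. Let $\eta$ be a generic point of $F_1 \cap F_2$. Then $\pi(\eta)$ is an lc center in $V_1 \cap V_2$, so it lies in $U \cap \Supp(G)$ by the assumption on $f$. Thus $\eta \in \Supp(G')$. Since $\Sigma$ is snc, its only components through $\eta$ are $F_1$ and $F_2$. By (a), neither occurs in $G'$, which is a contradiction. Hence $B_1 \cap B_2 = \varnothing$ and $B = B_1 + B_2$.

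\emph{Step 4: the partition of unity.}
By Step 3, the sequence
\[
0 \to \sO_W(N - B) \to \sO_W(N - B_1) \oplus \sO_W(N - B_2) \to \sO_W(N) \to 0
\]
is exact. The constant function $1$ is a section of $\sO_W(N)$. By \eqref{eq_vanishing}, we can write
\[
1 = h_1 + h_2, \qquad h_i \in H^0(W, \sO_W(N - B_i)).
\]
To check that $fh_i \in I_{V_i}(L)$, we may assume $h_i \neq 0$. By (b), we have $\dv(fh_i) + L = G + \dv(h_i) \geq 0$ on $Y$, so $fh_i \in H^0(L)$. Let $c \in V_i$ be an lc center, and let $F$ be a component of $D_W^{=1}$ with center $c$. Then
\[
\ord_F(\dv_L(fh_i)) = \ord_F(G) + \ord_F(h_i).
\]
Both terms are nonnegative, the second by (b). If $c \in \Supp(G)$, the first term is positive. Otherwise $F$ is a component of $B_i$, and the second term is positive. In either case $fh_i$ vanishes at $c$.
\end{proof}

\begin{thm} \label{thm_division}
Let $L$ be a $\bZ$-divisor that is $\bQ$-Cartier at the lc centers. Then $f \in H^0(L)$ vanishes at the generic points of $Z$ if and only if $f \in \sum_{i=1}^r H^0(L - E_i)$.
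\end{thm}

\begin{proof}
The ``if'' part is clear. If $f$ vanishes at the generic points of $Z$, then it vanishes at all points of $Z$, so $f \in I_Z(L)$. Repeated use of Lemma \ref{lem_key} gives $I_Z(L) = \sum_i I_{E_i}(L) = \sum_i H^0(L - E_i)$.
\end{proof}

\subsection{The graded algebra}
Fix $\bQ$-Cartier $\bZ$-divisors $L_1, \ldots, L_s$, and let $R = R(L_1, \ldots, L_s)$. All the divisors $L(n, m)$ are $\bQ$-Cartier at the lc centers. Consider the ring $C = R(L_1, \ldots, L_s, -E_1, \ldots, -E_r)$ and its ideal $\mathfrak{a}$, given by
\[
C = \bigoplus_{(n, m) \in \bN^s \times \bN^r} H^0(L(n, m)), \qquad \mathfrak{a} = \bigoplus_{(n, m) \in \bN^s \times \bN^r} \ \sum_{i=1}^r H^0(L(n, m) - E_i).
\]
The next lemma is the usual perturbation showing that $Y$ is of Fano type.

\begin{lem} \label{lem_fano}
The ring $C$ is of finite type over $A$.
\end{lem}

\begin{proof}
Choose $k > 0$ such that $kE$ is Cartier at the lc centers. Then choose $a > 0$ such that $aH$ is Cartier and $\sO_Y(kE + aH)$ is globally generated. The divisor $Q$ of a general $\Bbbk$-linear combination of generators contains none of the finitely many lc centers. So the Cartier divisor $Q - kE \sim aH$ has negative order along every divisor over $Y$ of log discrepancy $0$. For $0 < \epsilon \ll 1$, the divisor $\Gamma = D + \epsilon(Q - kE)$ is effective, and a log resolution of $(Y, D + Q)$ shows that $(Y, \Gamma)$ is klt. Since $-(K_Y + \Gamma) \sim_{\bQ} (1 - a\epsilon)H$ is ample, Theorem \ref{thm_bchm} applies.
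\end{proof}

\begin{thm} \label{thm_fg}
Assume that $Z$ is irreducible with generic point $\zeta$, and let $v = v_{\alpha} \in \mathrm{QM}^{\circ}_{\zeta}(Y, E)$. Then there is a canonical isomorphism of $A$-algebras $C/\mathfrak{a} \simeq \gr_v(R)$. In particular, $\gr_v(R)$ is of finite type over $A$.
\end{thm}

\begin{proof}
The inclusions $H^0(L(n, m)) \subset \mathcal{F}_v^{\langle \alpha, m \rangle}R_n$ induce a map $\Phi \colon C \to \gr_v(R)$. It is a homomorphism of $A$-algebras, because both products come from multiplication in $K(Y)$. It is the direct sum of the maps
\[
\Phi_{n, \lambda} \colon \bigoplus_{\langle \alpha, m \rangle = \lambda} H^0(L(n, m)) \to \mathcal{F}_v^{\lambda}R_n / \mathcal{F}_v^{>\lambda}R_n, \qquad (f_m)_m \mapsto \sum_m f_m.
\]
By Lemma \ref{lem_monomial}, $(f_m)_m$ is in the kernel if and only if every $f_m \in H^0(L(n, m))$ vanishes at $\zeta$. Hence $\ker(\Phi) = \mathfrak{a}$ by Theorem \ref{thm_division}.

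It remains to prove surjectivity. Since all $\alpha_i$ are positive, the numbers $\langle \alpha, m \rangle$ with $m \in \bN^r$ can be listed as a sequence $0 = \lambda_0 < \lambda_1 < \cdots$ tending to infinity. Fix $n$, and put
\[
P_j = \sum_{\langle \alpha, m \rangle \geq \lambda_j} H^0(L(n, m)) \subset \mathcal{F}_v^{\lambda_j}R_n.
\]
Let $0 \neq f \in R_n = P_0$. As $f$ has finite value, there is a largest $j$ with $f \in P_j$. Write
\[
f = \sum_{\langle \alpha, m \rangle = \lambda_j} f_m + f', \qquad f_m \in H^0(L(n, m)), \quad f' \in P_{j+1}.
\]
If $(f_m)_m$ belonged to $\mathfrak{a}$, then every $f_m$, and hence $f$, would lie in $P_{j+1}$. So $\Phi_{n, \lambda_j}((f_m)_m)$ is nonzero. This element is the class of $f$ in $\mathcal{F}_v^{\lambda_j}R_n / \mathcal{F}_v^{>\lambda_j}R_n$, so it is the initial term of $f$. Initial terms span $\gr_v(R)$, and therefore $\Phi$ is surjective. The last assertion follows from Lemma \ref{lem_fano}.
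\end{proof}

This completes the proof of Theorem \ref{intro_fg}.

\subsection{The flatness of the extended Rees algebra}
The assignment $V \mapsto I_V(L)$ takes unions to intersections by definition, and intersections to sums by Lemma \ref{lem_key}. Flatness then comes from the distributive law for closed subsets. We no longer assume that $Z$ is irreducible.

\begin{cor} \label{cor_rees}
Let $\mathcal{R}$ be the extended Rees algebra of $R$, and let $\overline{\mathcal{R}} = \mathcal{R}/(t_1, \ldots, t_r)\mathcal{R}$.
\begin{enumerate}[label=\emph{(\arabic*)}, nosep]
\item $\mathcal{R}$ is of finite type over $A$, and $\overline{\mathcal{R}} = C/\mathfrak{a}$. In particular, $\overline{\mathcal{R}} \simeq \gr_v(R)$ in the situation of Theorem \ref{thm_fg}.
\item $\mathcal{R}$ is flat over $\Bbbk[t_1, \ldots, t_r]$.
\item The scheme $Z$ is reduced, and there is an injective ring map $\overline{\mathcal{R}} \to K(Z)[\bN^s \times \bN^r]$.
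\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal{R}_{n, m} = H^0(L(n, m^+))t^{-m}$, and let $e_1, \ldots, e_r$ be the standard basis of $\bZ^r$. The map $t_i \colon \mathcal{R}_{n, m + e_i} \to \mathcal{R}_{n, m}$ is bijective if $m_i < 0$. If $m_i \geq 0$, it is the inclusion $H^0(M - E_i) \subset H^0(M)$, where $M = L(n, m^+)$.

(1). By this description, $\mathcal{R}$ is generated by its subring $C$ and by $t_1, \ldots, t_r$, and $\overline{\mathcal{R}} = C/\mathfrak{a}$. Now apply Lemma \ref{lem_fano} and Theorem \ref{thm_fg}.

(2). Flatness of a $\bZ^r$-graded module over $\Bbbk[t] = \Bbbk[t_1, \ldots, t_r]$ can be tested by $\mathrm{Tor}_1$ against the quotients of $\Bbbk[t]$ by homogeneous ideals. Each such quotient has a finite filtration with factors $\Bbbk[t]/(t_i)_{i \in J}$, for subsets $J \subset \{1, \ldots, r\}$. So it suffices to show that $t_j$ is injective on $\mathcal{R}/(t_i)_{i \in J}\mathcal{R}$ whenever $j \notin J$.

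Consider this map from degree $(n, m + e_j)$ to degree $(n, m)$. It is clearly injective if $J$ is empty, or if $m_i < 0$ for some $i \in J \cup \{j\}$. In the remaining case, injectivity means that
\[
H^0(M - E_j) \cap \sum_{i \in J} H^0(M - E_i) = \sum_{i \in J} H^0(M - E_i - E_j).
\]
By Lemma \ref{lem_key}, both sides equal $I_V(M)$ for $V = E_j \cup \bigcap_{i \in J} E_i = \bigcap_{i \in J} (E_i \cup E_j)$.

(3). Apply Theorem \ref{thm_division} to a Cartier divisor $L$ such that $\mathscr{I}_{Z_{\mathrm{red}}} \otimes \sO_Y(L)$ is globally generated. We get $\mathscr{I}_{Z_{\mathrm{red}}} = \sum_i \sO_Y(-E_i)$. Hence $Z$ is reduced, and $K(Z) = \prod_{\eta} \kappa(\eta)$, where $\eta$ runs over the generic points of $Z$.

Fix $\eta$. The $u \in \bZ^{s+r}$ for which $L(u)$ is Cartier at $\eta$ form a free abelian group. So we can choose local equations $\varphi_u$ of these divisors at $\eta$ with $\varphi_{u + u'} = \varphi_u\varphi_{u'}$. For $f \in H^0(L(u))$, put $\mathrm{ev}_{\eta}(f) = (f\varphi_u)(\eta)$ if $L(u)$ is Cartier at $\eta$, and $\mathrm{ev}_{\eta}(f) = 0$ otherwise. This is additive in $f$, and it is zero exactly when $f$ vanishes at $\eta$. It is multiplicative, by the choice of the $\varphi_u$ and because a product vanishes at $\eta$ as soon as one factor does. Thus $f \mapsto (\mathrm{ev}_{\eta}(f))_{\eta}\,\chi^u$ defines a graded ring map $C \to K(Z)[\bN^s \times \bN^r]$, where $\chi^u$ is the monomial with exponent $u$. Its kernel is $\mathfrak{a}$ by Theorem \ref{thm_division}.
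\end{proof}

\section{An example}

The ampleness of $H$ is what absorbs the perturbation in Step 2 of Lemma \ref{lem_key}. The following example shows that in Theorem \ref{thm_division} it cannot be weakened to semi-ampleness, even for an snc pair on a smooth Fano variety.

\begin{exmp}
Let $\ell_i = \{x_i = 0\} \subset \mathbb{P}^2$ for $i = 1, 2$, and let $f = x_1 + x_2$. The pair $(\mathbb{P}^2, \ell_1 + \ell_2)$ satisfies $(*)$, and the partition of unity for $f$ is given by $h_i = x_i/(x_1 + x_2)$.

Now let $Y$ be the blow-up of a $\Bbbk$-point of the line $\{f = 0\}$ other than $\ell_1 \cap \ell_2$, with exceptional curve $F$. Let $E_i$ be the preimage of $\ell_i$, and let $L$ be the strict transform of $\{f = 0\}$. Then $L$ is a fiber of the ruling $Y \to \mathbb{P}^1$, and $-(K_Y + E_1 + E_2) \sim L$ is semi-ample. The canonical section of $\sO_Y(L)$ vanishes at the point $E_1 \cap E_2$. However, $L - E_i \sim -F$ has no nonzero section, so the conclusion of Theorem \ref{thm_division} fails. Correspondingly, there is no partition of unity. A rational function with poles only along $L$ is constant on the other fibers of the ruling, so it cannot equal $0$ on $E_1$ and $1$ on $E_2$.
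\end{exmp}

\end{document}
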